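\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[subsection]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\trind}{trind}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\exinj}{\mathrm{ex}\mathcal{I}}
\newcommand{\Gx}{\mathcal{G}[\mathbf{x}]}

\begin{document}

\title{Hypercompleteness and Gorenstein injective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

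\begin{abstract}
Let $\G$ be a Grothendieck category. We prove that all diagram categories over $\G$ have Gorenstein injective envelopes if and only if Krause's recollement exists for $\G$. A single test suffices: the existence of Gorenstein injective preenvelopes in the polynomial extension $\G[x_1,x_2,\dots]$. For a locally compact Hausdorff space, we deduce that envelopes exist over every sheaf of rings exactly when the space is hypercomplete over $\Z$. Examples include a category with $\mathcal P$-Tate trivial generators but no generating set of finite projective dimension, and a category of modules on the Hilbert cube without Gorenstein injective preenvelopes. These settle two questions of Estrada and Gillespie.
\end{abstract}

\maketitle

\section{Introduction}

An object of a Grothendieck category $\G$ is \emph{Gorenstein injective} if it is a cycle of a \emph{totally acyclic} complex of injectives. This means an exact complex of injectives that stays exact under $\Hom_\G(I,-)$ for each injective $I$. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} proved that modules over any ring have Gorenstein injective envelopes. Earlier, Krause \cite{K} had obtained special preenvelopes in locally noetherian categories with compactly generated derived category. He also constructed, under the same hypotheses, a recollement
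\[
K_{\mathrm{ac}}(\Inj\G)\longrightarrow K(\Inj\G)\longrightarrow D(\G).
\]

Estrada and Gillespie \cite{EG} showed that envelopes exist whenever $\G$ has \emph{Tate trivial} generators. These are generators $U$ for which $\Hom_\G(U,-)$ is exact on totally acyclic complexes. The generators in their main application have finite projective dimension. Such generators are even \emph{$\mathcal P$-Tate trivial}, meaning that $\Hom_\G(U,-)$ is exact on all exact complexes of injectives. In \cite[\S7.4]{EG} they ask whether $\mathcal P$-Tate trivial generators occur beyond finite projective dimension, and whether Tate trivial generators can fail to exist.

A condition on all exact complexes of injectives looks much stronger than Gorenstein homological algebra should need. Our main result is that such a condition becomes necessary as soon as one allows coefficients. Write $\Gx$ for the category of objects of $\G$ equipped with commuting endomorphisms $x_1,x_2,\dots$.

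\begin{theoremA}[Theorem~\ref{main}]
The following are equivalent for a Grothendieck category $\G$.
\begin{enumerate}
\item Products of exact complexes of injectives are exact.
\item The inclusion $K_{\mathrm{ac}}(\Inj\G)\to K(\Inj\G)$ has a left adjoint.
\item For every small category $\mathcal C$ and every set $\mathcal S$ of objects of $\Fun(\mathcal C,\G)$, the Gorenstein $\mathcal S^\perp$-injective objects form the right half of a perfect cotorsion pair.
\item Every object of $\Gx$ has a Gorenstein injective preenvelope.
\end{enumerate}
\end{theoremA}

The inclusion in (2) always has a right adjoint, so (2) says that Krause's recollement exists. For sheaves we can turn these conditions into a condition on the underlying space. Call a space \emph{hypercomplete over $\Z$} if every exact complex of injective abelian sheaves has exact sections over every open set.

\begin{theoremB}[Theorem~\ref{spaces}]
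A locally compact Hausdorff space is hypercomplete over $\Z$ if and only if the modules over every sheaf of rings on it have Gorenstein injective envelopes. It is enough to test the constant sheaf $\Z[x_1,x_2,\dots]$.
\end{theoremB}

The main construction is Proposition~\ref{koszul}. It replaces any exact complex of injectives in $\G$ by a totally acyclic complex in $\Gx$ with the same underlying homotopy type. It rests on the vanishing of $\Ext^*_R(\Z,R)$ for $R=\Z[x_1,x_2,\dots]$. The same phenomenon underlies Rickard's example of a ring for which injectives do not generate \cite{R}. We combine it with the accessibility theorem of \cite{EG} and with Neeman's method of producing adjoints from approximations \cite{N1}. The failure of hypercompleteness for the Hilbert cube is due to Lurie \cite[\S6.5.4]{L}.

These results fall short of a topological classification for a fixed sheaf of rings. In particular, we do not decide whether envelopes for abelian sheaves alone force hypercompleteness. Our existence statements also use the main theorem of \cite{EG} and do not give a new proof of it.

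\subsubsection*{Notation, Terminology, and Preliminaries}
Differentials lower degree. We write $\Hom(C,X)$ for the total hom complex and $[C,X]$ for its zeroth homology. The sphere and disk on an object $M$ are $S^n(M)$ and $D^n(M)$.

For a class $\mathcal A$ of objects, $\mathcal I_{\mathcal A}$ denotes the class of complexes of injectives $X$ that are \emph{$\mathcal A$-acyclic}, meaning that $\Hom(A,X)$ is exact for all $A\in\mathcal A$. Its exact members form the class $\exinj_{\mathcal A}$. Their cycles are the \emph{Gorenstein $\mathcal A$-injective} objects. An object $U$ is \emph{$\mathcal A$-Tate trivial} if $\Hom(U,X)$ is exact for all $X\in\exinj_{\mathcal A}$.

We use three results of Estrada and Gillespie. In them, $\B=\mathcal S^\perp$ is the right $\Ext^1$-orthogonal of a set of objects in a Grothendieck category.
\begin{itemize}
\item[(EG1)] The class $\B$ is an accessible, accessibly embedded subcategory \cite[Thm.~2.5]{EG}.
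\item[(EG2)] For a set $A$ of objects, $\mathcal I_A$ is the right half of a complete cotorsion pair of complexes. This pair is cogenerated by a generating set of disks together with the spheres on the members of $A$. Each $X\in\mathcal I_A$ is $M$-acyclic for every direct limit $M$ of objects of $A$. Moreover, $\mathcal I_\B=\mathcal I_A$ for some set $A$ \cite[Thm.~3.3 and its proof, Cor.~3.4]{EG}.
\item[(EG3)] If there is a set of $\B$-Tate trivial generators, then the Gorenstein $\B$-injectives form the right half of a perfect cotorsion pair \cite[Thm.~5.5, Cor.~6.3]{EG}.
\end{itemize}

We also use the following consequence of the Milnor sequence \cite[Thm.~3.5.8]{W}.
\begin{itemize}
\item[(M)] If the maps in a tower of complexes of abelian groups are degreewise surjective and zero on homology, then its inverse limit is exact.
\end{itemize}

\section{Products and Tate trivial generators}

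Throughout, $\G$ is a Grothendieck category. This preparatory section shows how closure under products supplies the generators required by (EG3).

\begin{lemma}\label{reflect}
Let $A$ be a set of objects, possibly empty, and suppose that $\exinj_A$ is closed under products. Then every complex $C$ has a map $f\colon C\to Y$, with $Y\in\exinj_A$, such that $\Hom(f,X)$ is a quasi-isomorphism for all $X\in\exinj_A$.
\end{lemma}

\begin{proof}
By (EG1) and (EG2), the class $\mathcal I_A$ is accessible and accessibly embedded. So is the class of exact complexes, since homology preserves direct limits. Hence so is their intersection \cite[Cor.~2.37, Rem.~2.50]{AR}.

Choose a regular cardinal $\mu$ such that $C$ is $\mu$-presentable and every member of $\exinj_A$ is a $\mu$-direct limit of members of a fixed set $T\subseteq\exinj_A$. Every map from $C$ to a member of $\exinj_A$ then factors through a member of $T$. Taking the product over all maps from $C$ to members of $T$ gives an $\exinj_A$-preenvelope $g\colon C\to Y_0$.

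The rest is the dual of the argument of \cite[Prop.~1.4]{N1}, and takes place in the homotopy category. Let $u\colon Y_0\to Y_1$ be the map to the cone of $g$, followed by an $\exinj_A$-preenvelope of that cone. For $X\in\exinj_A$ the sequence
\begin{equation}\label{presentation}
[Y_1,X]\longrightarrow[Y_0,X]\longrightarrow[C,X]\longrightarrow0
\end{equation}
is exact. Form a triangle $Y_2\xrightarrow{v}Y_0\xrightarrow{u}Y_1\to\Sigma Y_2$, with $Y_2\in\exinj_A$. Since $ug=0$, we have $g=vh$ for some $h\colon C\to Y_2$. By \eqref{presentation}, $h=\varphi g$ for some $\varphi\colon Y_0\to Y_2$.

Now $(v\varphi-1)g=0$, so $v\varphi-1$ factors through $u$. Thus $v\varphi v=v$, and $e=\varphi v$ is an idempotent with $eh=h$. The homotopy category of $\exinj_A$ is triangulated and has products, so its idempotents split \cite[Prop.~3.2]{BN}. Write $e=ir$ with $ri=1_Y$, and put $f=rh$.

Any map $C\to X$ has the form $\alpha g=(\alpha vi)f$. If $\beta\colon Y\to X$ satisfies $\beta f=0$, then $\beta r\varphi g=0$. Hence $\beta r\varphi$ factors through $u$, so $\beta r=\beta r\varphi v=0$ and $\beta=0$. Therefore $[f,X]$ is bijective. Apply this to all shifts of $X$.
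\end{proof}

\begin{proposition}\label{products}
Let $\B=\mathcal S^\perp$ for a set $\mathcal S$. The following are equivalent.
\begin{enumerate}
\item $\G$ has a set of $\B$-Tate trivial generators.
\item Every object has a Gorenstein $\B$-injective preenvelope.
\item The class $\exinj_\B$ is closed under products.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\implies$(2) follows from (EG3).

(2)$\implies$(3). Let $X=\prod X_i$ with $X_i\in\exinj_\B$. This is a $\B$-acyclic complex of injectives, and we must show that it is exact. Take a preenvelope $Z_nX\to N$. Each projection of $Z_nX=\prod Z_nX_i$ factors through it, so $Z_nX$ is a retract of $N$. As $N$ is a quotient of an injective, there is an epimorphism $I\to Z_nX$ with $I$ injective. Since $I\in\B$, this map lifts to $X_{n+1}$. Thus $X_{n+1}\to Z_nX$ is an epimorphism.

(3)$\implies$(1). Let $M$ be a generator. By (EG2) and Lemma~\ref{reflect}, there is a map $S^0(M)\to Y$, with $Y\in\exinj_\B$, such that $\Hom(Y,X)\to\Hom(M,X)$ is a quasi-isomorphism for every $X\in\exinj_\B$.

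The complex $Y/S^0(Z_0Y)$ is the direct sum of
\[
\cdots\to Y_2\to Y_1\to0
\qquad\text{and}\qquad
0\to Y_0/Z_0Y\to Y_{-1}\to\cdots.
\]
Every map from the first complex to a shift of $X$ is null-homotopic. The homotopy is built upwards, using that $\Hom(Y_n,X)$ is exact. The same holds for the second complex, which is exact. There the homotopy is built downwards, using that $X$ has injective terms. It follows that $\Hom(Y,X)\to\Hom(Z_0Y,X)$ is a quasi-isomorphism, and hence so is $\Hom(Z_0Y,X)\to\Hom(M,X)$.

Let $U$ be the pullback of $M\to Z_0Y$ and the epimorphism $Y_1\to Z_0Y$. It maps onto $M$, so it is a generator. The exact sequence
\[
0\to\Hom(Z_0Y,X)\to\Hom(M,X)\oplus\Hom(Y_1,X)\to\Hom(U,X)\to0
\]
shows that $\Hom(U,X)$ is exact, because $\Hom(Y_1,X)$ is.
\end{proof}

\section{Totally acyclic complexes in polynomial extensions}

Put $R=\Z[x_1,x_2,\dots]$. The category $\Gx$ is the diagram category over $\G$ indexed by the free commutative monoid on the $x_i$. Its products and exact sequences are computed in $\G$.

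For an abelian group $P$ and an object $E\in\G$, let $\langle P,E\rangle\in\G$ be the object defined by
\[
\Hom_\G(M,\langle P,E\rangle)\cong\Hom_\Z(P,\Hom_\G(M,E)).
\]
When $P$ is free, it is a product of copies of $E$. If $P$ is an $R$-module, then $\langle P,E\rangle$ lies in $\Gx$, and for $M\in\Gx$ we have
\begin{equation}\label{adjunction}
\Hom_{\Gx}(M,\langle P,E\rangle)\cong\Hom_R(P,\Hom_\G(M,E)).
\end{equation}
We extend the notation to complexes by totalizing with products.

Let $K^m$ be the Koszul complex over $R$ on $x_1,\dots,x_m$. The inclusions $K^m\subseteq K^{m+1}$ are degreewise split. Their union $K$ is a free resolution of $\Z=R/(x_1,x_2,\dots)$.

\begin{proposition}\label{koszul}
For a complex $X$ of injectives in $\G$, put $\Phi X=\langle K,X\rangle$.
\begin{enumerate}
\item $\Phi X$ is a complex of injectives in $\Gx$, and $\Phi$ preserves products.
\item The underlying complex of $\Phi X$ in $\G$ is homotopy equivalent to $X$.
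\item $\Hom_{\Gx}(I,\Phi X)$ is exact for every injective $I\in\Gx$.
\end{enumerate}
In particular, $\Phi X$ is totally acyclic if and only if $X$ is exact.
\end{proposition}

\begin{proof}
(1) By \eqref{adjunction}, the object $\langle P,E\rangle$ is injective when $P$ is $R$-free and $E$ is injective. The terms of $\Phi X$ are products of such objects. Preservation of products is immediate.

(2) The augmentation $K\to\Z$ is a homotopy equivalence of complexes of abelian groups. Apply $\langle-,X\rangle$.

(3) Every $M\in\Gx$ embeds in $\langle R,J\rangle$, where $J$ is its underlying object in $\G$. So every injective is a summand of an object $\langle R,J\rangle$, and it suffices to show that $\Hom_{\Gx}(\langle R,J\rangle,\Phi X)$ is exact.

For a finitely generated free $R$-module $P$, put $P^*=\Hom_R(P,R)$. There is a natural isomorphism
\[
\Hom_R\bigl(P,\Hom_\G(\langle R,J\rangle,E)\bigr)\cong\Hom_\G(\langle P^*,J\rangle,E).
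\]
Indeed, both sides are additive in $P$ and agree, as $R$-modules, for $P=R$. Together with \eqref{adjunction} this gives
\begin{align*}
\Hom_{\Gx}(\langle R,J\rangle,\Phi X)
&\cong\varprojlim_m\Hom_R\bigl(K^m,\Hom_\G(\langle R,J\rangle,X)\bigr)\\
&\cong\varprojlim_m\Hom_\G\bigl(\langle (K^m)^*,J\rangle,X\bigr).
\end{align*}
The maps of this tower are degreewise surjective. They are induced by the restriction maps $(K^{m+1})^*\to(K^m)^*$, and the last expression uses these only as maps of complexes of abelian groups.

By self-duality of the Koszul complex, $(K^m)^*$ has homology only in degree $-m$, where it is the free abelian group $R/(x_1,\dots,x_m)$. Being a bounded complex of free abelian groups, $(K^m)^*$ is homotopy equivalent over $\Z$ to that group placed in degree $-m$. Hence every chain map $(K^{m+1})^*\to(K^m)^*$ is null-homotopic over $\Z$. The maps of the tower are therefore zero on homology, and (M) applies.
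\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The following are equivalent for a Grothendieck category $\G$.
\begin{enumerate}
\item Products of exact complexes of injectives are exact.
\item The inclusion $K_{\mathrm{ac}}(\Inj\G)\to K(\Inj\G)$ has a left adjoint.
\item For every small category $\mathcal C$ and every set $\mathcal S$ of objects of $\Fun(\mathcal C,\G)$, the Gorenstein $\mathcal S^\perp$-injective objects form the right half of a perfect cotorsion pair.
\item Every object of $\Gx$ has a Gorenstein injective preenvelope.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2) is Lemma~\ref{reflect} with $A=\emptyset$. Conversely, a reflective subcategory is closed under products, and products in $K(\Inj\G)$ are computed termwise.

(1)$\implies$(3). Evaluation at $c\in\mathcal C$ has the exact left adjoint $M\mapsto\bigoplus_{\mathcal C(c,-)}M$, so it preserves injectives. Products and exactness in $\Fun(\mathcal C,\G)$ are computed objectwise. Therefore this category again satisfies (1). For $\B=\mathcal S^\perp$, products of $\B$-acyclic complexes are $\B$-acyclic, so $\exinj_\B$ is closed under products. Apply Proposition~\ref{products} and (EG3).

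(3)$\implies$(4). The category $\Gx$ is a diagram category over $\G$. By Baer's criterion, its injectives are the right orthogonal of a set.

(4)$\implies$(1). Let the $X_i$ be exact complexes of injectives in $\G$. Each $\Phi X_i$ is totally acyclic by Proposition~\ref{koszul}. By Proposition~\ref{products}, so is
\[
\textstyle\prod\Phi X_i\cong\Phi\bigl(\prod X_i\bigr).
\]
Proposition~\ref{koszul}(2) now shows that $\prod X_i$ is exact.
\end{proof}

\section{Gorenstein injective envelopes on ringed spaces}

Let $\X$ be a topological space and $\Ab(\X)$ its category of abelian sheaves. For a sheaf of rings $\mathcal O$ and an open set $V$, we write $\mathcal O_V$ for the extension by zero of $\mathcal O|_V$. These modules generate, and $\Hom(\mathcal O_V,-)=\Gamma(V,-)$.

\begin{definition}
The space $\X$ is \emph{hypercomplete over $\Z$} if $\Gamma(V,E)$ is exact for every open $V$ and every exact complex $E$ of injectives in $\Ab(\X)$.
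\end{definition}

The name is taken from the corresponding condition on sheaves with values in $D(\Z)$; see \cite{L,H}. We use only the definition just given.

\begin{lemma}\label{ringed}
If $\X$ is hypercomplete over $\Z$, then for every sheaf of rings $\mathcal O$ the modules $\mathcal O_V$ are $\mathcal P$-Tate trivial.
\end{lemma}

\begin{proof}
An injective $\mathcal O$-module is a summand of a product $\prod_y i_{y*}M_y$ of skyscraper sheaves. Resolving each $M_y$ by two divisible groups shows that it has injective dimension at most one in $\Ab(\X)$. It is also flabby.

Let $E$ be an exact complex of injective $\mathcal O$-modules. Embed it in a contractible complex $C$ of injective abelian sheaves. Then $C/E$ is an exact complex of injective abelian sheaves. By flabbiness the sequence
\[
0\to\Gamma(V,E)\to\Gamma(V,C)\to\Gamma(V,C/E)\to0
\]
is exact. Its last two complexes are exact, and hence so is the first.
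\end{proof}

For the converse, assume that $\X$ is locally compact Hausdorff. Fix an exact complex $E$ of injectives in $\Ab(\X)$. For a compact subset $L$, put
\[
h_n(L)=\varinjlim_{V\supseteq L}H_n\Gamma(V,E),
\]
where $V$ runs over the open neighborhoods of $L$. We need two standard facts \cite[Ch.~II]{B}. Sheaf cohomology on $L$ commutes with direct limits, and $H^j(L,F|_L)=\varinjlim_V H^j(V,F)$ for every $F\in\Ab(\X)$.

\begin{lemma}\label{compact}
In this situation the following hold.
\begin{enumerate}
\item The groups $h_*$ have a Mayer--Vietoris sequence for each pair of compact subsets.
\item If $h_*(L)=0$ for all compact $L$, then $\Gamma(V,E)$ is exact for all open $V$.
\item For each compact $L$ there is an exact complex $E'$ of injectives in $\Ab(L)$ with $H_*\Gamma(L,E')\cong h_*(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Flabbiness gives the sequence for open sets $V_1,V_2$. Let $V_i$ run over the neighborhoods of $L_i$. The sets $V_1\cup V_2$ and $V_1\cap V_2$ are cofinal among the neighborhoods of $L_1\cup L_2$ and $L_1\cap L_2$, so we may pass to the limit.

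(2) First let $V$ be $\sigma$-compact. Write $V=\bigcup V_i$, with $V_i$ open and $\overline{V_i}$ a compact subset of $V_{i+1}$. The restriction $\Gamma(V_{i+1},E)\to\Gamma(V_i,E)$ is surjective, and on homology it factors through $h_*(\overline{V_i})=0$. So $\Gamma(V,E)$ is exact by (M). An arbitrary open $V$ is the directed union of its $\sigma$-compact open subsets $V'$. Hence $\Z_V=\varinjlim\Z_{V'}$, and (EG2) applies.

(3) For an exact complex $C$ in $\Ab(L)$, put
\[
\sigma_n(C)=\varinjlim_m H^{m-n}(L,Z_mC).
\]
The transition maps are the connecting maps of $0\to Z_{m+1}C\to C_{m+1}\to Z_mC\to0$. A short exact sequence of exact complexes induces short exact sequences of cycles, and so a long exact sequence for $\sigma_*$. The functors $\sigma_n$ also preserve direct limits and vanish on disks.

For an exact complex of injectives $C$ on any space, dimension shifting identifies $H^{m-n}(Z_mC)$ with $H_n\Gamma(C)$ for all $m>n$, compatibly with the transition maps. Applying this on the neighborhoods of $L$ gives $\sigma_n(E|_L)\cong h_n(L)$.

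By (EG2) with $A=\emptyset$, there is an exact sequence $0\to E|_L\to E'\to W\to0$ in which $E'$ is a complex of injectives and $W$ is a summand of a transfinite extension of disks. Then $W$ is exact and $\sigma_*(W)=0$. So $E'$ is exact, and
\[
H_n\Gamma(L,E')\cong\sigma_n(E')\cong\sigma_n(E|_L)\cong h_n(L).\qedhere
\]
\end{proof}

\begin{theorem}\label{spaces}
The following are equivalent for a locally compact Hausdorff space $\X$.
\begin{enumerate}
\item $\X$ is hypercomplete over $\Z$.
\item For every sheaf of rings $\mathcal O$, the category of $\mathcal O$-modules has $\mathcal P$-Tate trivial generators.
\item For every $\mathcal O$ and every set $\mathcal S$ of $\mathcal O$-modules, all $\mathcal O$-modules have Gorenstein $\mathcal S^\perp$-injective envelopes.
\item Every sheaf of $\Z[x_1,x_2,\dots]$-modules has a Gorenstein injective preenvelope.
\end{enumerate}
\end{theorem}

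\begin{proof}
Lemma~\ref{ringed} gives (1)$\implies$(2), and (EG3) gives (2)$\implies$(3). Statement (4) follows from a special case of (3).

Assume (4). The category in question is $\Ab(\X)[\mathbf x]$. By Theorem~\ref{main}, products of exact complexes of injectives in $\Ab(\X)$ are exact. Fix $E$ as above. We claim that each point $y$ has a neighborhood all of whose compact subsets $L$ satisfy $h_*(L)=0$.

Suppose not. Then each open neighborhood $V$ of $y$ contains a compact set $L_V$ with $h_*(L_V)\ne0$. Take the complex on $L_V$ provided by Lemma~\ref{compact}(3), and push it forward to $\X$. Direct image along a closed embedding is exact and preserves injectives. After a shift, we obtain an exact complex of injectives $E_V$ with a global $0$-cycle $s_V$ whose restriction to $V$ is not a boundary.

The family $(s_V)$ is a global cycle of $\prod_VE_V$. It is not a boundary on any neighborhood of $y$, as one sees by projecting to the factor indexed by that neighborhood. So the product is not exact at the stalk $y$. This contradiction proves the claim.

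Every compact set is thus a finite union of compact sets all of whose compact subsets have $h_*=0$. By Mayer--Vietoris and induction on the number of pieces, $h_*$ vanishes on all compact sets. Lemma~\ref{compact}(2) gives (1).
\end{proof}

\section{Examples and applications}

\subsection{Beyond finite projective dimension}
Recall the small transfinite inductive dimension. One sets $\trind\emptyset=-1$. For an ordinal $\alpha$, one has $\trind\X\le\alpha$ if every point has arbitrarily small open neighborhoods whose boundaries have $\trind<\alpha$. This invariant does not increase on passing to subspaces.

\begin{proposition}\label{trind}
A locally compact Hausdorff space for which $\trind$ is defined satisfies the conditions of Theorem~\ref{spaces}.
\end{proposition}

\begin{proof}
Fix $E$. By Lemma~\ref{compact}(2), it suffices to prove $h_*(L)=0$ for compact $L$. We use induction on $\trind L$.

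Let $s\in h_n(L)$. Since $E$ is exact, $s$ vanishes near each point. So $L$ has a cover by relatively open sets $V_1,\dots,V_r$ such that $s$ vanishes on each $\overline{V_j}$ and $\trind\partial V_j<\trind L$. Put $L_j=L\setminus(V_1\cup\dots\cup V_j)$, so that $L_0=L$ and $L_r=\emptyset$.

The set $L_{j-1}$ is the union of $L_{j-1}\cap\overline{V_j}$ and $L_j$. Their intersection lies in $\partial V_j$, so it has $h_*=0$. By Mayer--Vietoris, $s$ vanishes on $L_{j-1}$ if it vanishes on $L_j$. Hence $s=0$.
\end{proof}

\begin{example}
Let $\X$ be the one-point compactification of the disjoint union of the spheres $\mathbb S^n$, $n\ge1$. The added point has a basis of clopen neighborhoods, so $\trind\X\le\omega$. By Proposition~\ref{trind}, $\Ab(\X)$ has $\mathcal P$-Tate trivial generators.

It has no generating set of objects of finite projective dimension. Otherwise a finite sum $U$ of such objects would have a map to $\Z_\X$ that is onto on the stalk at infinity. Lifting the section $1$ over a clopen neighborhood $V$ of infinity would make $\Z_V$ a summand of $U$. But $\Ext^n(\Z_V,\Z_\X)=H^n(V,\Z)$ is nonzero for all large $n$. This answers the first question of \cite[\S7.4]{EG}.
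\end{example}

\subsection{The Hilbert cube}

\begin{example}
Let $\X=[0,1]^{\mathbb N}$, and let $\omega$ be its Borel--Moore complex with rational coefficients \cite[Ch.~V]{B}. This is a complex of injective sheaves with
\[
H_n\Gamma(V,\omega)\cong\Hom_\Q(H^n_c(V,\Q),\Q).
\]
As observed in \cite[\S6.5.4]{L}, every point has a basis of open neighborhoods homeomorphic to spaces $V_0\times[0,1)$. These have no compactly supported cohomology. Thus $\omega$ is exact, while $H_0\Gamma(\X,\omega)=\Q$.

By Theorem~\ref{spaces}, some sheaf of $\Z[x_1,x_2,\dots]$-modules on $\X$ has no Gorenstein injective preenvelope. This category therefore has no Tate trivial generators, which answers the second question of \cite[\S7.4]{EG}. Pushing $\omega$ forward gives the same conclusion on every locally compact Hausdorff space containing a Hilbert cube.
\end{example}

\subsection{Schemes and the stable derived category}

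\begin{example}
For any scheme $\X$, the category $\mathrm{Qco}(\X)[\mathbf x]$ is the category of quasi-coherent sheaves on the infinite affine space $\mathbb A^\infty_\X$. By Theorem~\ref{main}, Krause's recollement exists for $\mathrm{Qco}(\X)$ if and only if every quasi-coherent sheaf on $\mathbb A^\infty_\X$ has a Gorenstein injective envelope.
\end{example}

\begin{example}
Neeman \cite[Example~4.1]{N2} gives a locally noetherian category $\G$ in which exact complexes of injectives are not closed under products. Estrada and Gillespie ask for an analogue with totally acyclic complexes. Applying the functor $\Phi$ of Proposition~\ref{koszul} to Neeman's complexes produces one in $\Gx$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{BN} M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993), 209--234.

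\bibitem{B} G.~E.~Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.

\bibitem{EG} S.~Estrada and J.~Gillespie, \emph{Accessibility and Gorenstein injective envelopes}, arXiv:2605.02634.

\bibitem{H} O.~Harr, \emph{Compact sheaves on a locally compact space}, arXiv:2309.12127.

\bibitem{K} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005), 1128--1162.

\bibitem{L} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{N1} A.~Neeman, \emph{Some adjoints in homotopy categories}, Ann. of Math. 171 (2010), 2143--2155.

\bibitem{N2} A.~Neeman, \emph{The homotopy category of injectives}, Algebra Number Theory 8 (2014), 429--456.

\bibitem{R} J.~Rickard, \emph{Unbounded derived categories and the finitistic dimension conjecture}, Adv. Math. 354 (2019), 106735.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. 26 (2020), article 23.

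\bibitem{W} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
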